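\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{Defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{question}[theo]{Question}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Alb}{{\rm Alb}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\lc}{{\rm lc}}
\newcommand{\spe}{{\rm sp}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pui}{\{\!\{s\}\!\}}

\title{Varieties with representable ${\rm CH}_0$-group, prescribed Albanese variety and no universal $0$-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Jacobian of any curve of genus $g\geq 1$ is the Albanese variety of a smooth projective variety with representable ${\rm CH}_0$-group and no universal $0$-cycle. The examples have the smallest possible dimension. For $g=1$ they are surfaces with torsion-free integral cohomology, which answers a question of Voisin. We also prove that, for a very general surface with $p_g=0$ and $q\neq0$, the order of the obstruction to a universal $0$-cycle equals the index of the Albanese fibration.
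\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective complex variety of dimension $d$, and let
$$a_X:\CH_0(X)_{\rm hom}\rightarrow \Alb(X)$$
be its Albanese map on $0$-cycles. The group $\CH_0(X)$ is called representable when $a_X$ is bijective. A cycle $\Gamma\in\CH^d(\Alb(X)\times X)$ induces the endomorphism $t\mapsto a_X(\Gamma_*(\{t\}-\{0\}))$ of $\Alb(X)$. Following Voisin, $\Gamma$ is a {\it universal $0$-cycle} if this endomorphism is the identity. Some nonzero multiple of the identity is always induced by a cycle \cite[Section 2]{voisin}, which suggests the following

\begin{Defi} We denote by $u(X)$ the positive generator of the group of integers $n$ such that $n\,{\rm Id}_{\Alb(X)}$ is induced by a cycle. Thus $X$ has a universal $0$-cycle if and only if $u(X)=1$.
\end{Defi}

Assume that $\CH_0(X)$ is representable and $\Alb(X)\neq0$. By \cite[Lemma 1.5]{voisin}, the Albanese morphism factors through a fibration $\phi:X\rightarrow C$ over a smooth curve, with $\Alb(X)=J(C)$. The index $\ind(X)$ is the gcd of the degrees of the multisections of $\phi$. If it is $1$, then $X$ has a universal $0$-cycle \cite[Section 2.2]{voisin}.

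Colliot-Th\'el\`ene \cite{CT} asked whether a variety with representable $\CH_0$ can fail to have a universal $0$-cycle. Voisin \cite{voisin} constructed such a threefold, using work of Benoist and Ottem \cite{BO}. Alexandrou \cite{alex} then obtained surfaces. They are bielliptic of type $2$, and their Albanese variety can be any elliptic curve without complex multiplication, or one of eight CM curves. All these varieties have irregularity $1$ and torsion in their cohomology. This leaves two questions, the second of which is raised in \cite{voisin}.

\begin{question}\label{question} Consider the varieties with representable $\CH_0$ and no universal $0$-cycle. Which abelian varieties occur as their Albanese varieties? Can their integral cohomology be torsion-free?
\end{question}

As recalled above, only Jacobians can occur. Our main result answers both questions.

\begin{theo}\label{main} Let $C$ be any smooth projective complex curve of genus $g\geq1$. There exists a smooth projective variety $X$ with $\Alb(X)\cong J(C)$, such that $\CH_0(X)$ is representable and $X$ has no universal $0$-cycle. More precisely:

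(i) If $g=1$, one can take for $X$ a surface with $H^*(X,\ZZ)$ torsion-free.

(ii) If $g\geq2$, one can take for $X$ a threefold.
\end{theo}

These dimensions are optimal. Indeed, curves have a universal $0$-cycle, and a surface with $p_g=0$ and $q\geq 2$ is ruled, hence has index $1$. We do not obtain torsion-free cohomology in (ii).

A surface with $q\neq0$ has representable $\CH_0$ if and only if $p_g=0$, by Mumford's theorem and \cite{BKL}. All classes in $H^2$ are then algebraic, so the index is the divisibility of the class of a fiber of $\phi$ in $H^2/{\rm torsion}$. It is therefore a deformation invariant. We prove that Voisin's criterion has a converse for the very general member of each family.

\begin{theo}\label{theosurf} Let $S$ be a minimal non-ruled surface with $p_g=0$ and $q\neq0$. Then $S$ belongs to a smooth projective family over an irreducible base, whose very general member $S'$ satisfies
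$$u(S')=\ind(S')=\ind(S).$$
In particular, all deformations of $S$ have a universal $0$-cycle if and only if $\ind(S)=1$.
\end{theo}

The words ``very general'' cannot be removed (Example \ref{exCM}). The surfaces in Theorem \ref{main}(i) are explicit quotients of the product of an elliptic curve and a Fermat curve, and they also give

\begin{theo}\label{theoorder} For every $n\geq2$, there is a surface $S$ with representable $\CH_0$, torsion-free integral cohomology and $u(S)=n$. For $n=3$, it can be chosen bielliptic.
\end{theo}

For these surfaces, with $E=\Alb(S)$, the inverse of $H_1(S,\ZZ)\cong H_1(E,\ZZ)$ is a Hodge class in $H^1(E,\ZZ)\otimes H^3(S,\ZZ)$. The other K\"unneth summands of $H^4(E\times S,\ZZ)$ are algebraic, so this class has order exactly $n$ modulo algebraic classes. For $n=3$, the integral Hodge conjecture thus fails on a threefold with torsion canonical bundle and torsion-free cohomology.

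Several of our tools come from earlier work. Degenerating the elliptic curve is the method of \cite{BO} (see also \cite{CT2}, which uses an argument of Gabber). Degenerating the fibers of $\phi$ over a fixed base is the method of \cite{alex}. The use of differential forms modulo an ordinary prime goes back to Bloch and Esnault \cite{BE}. Theorem \ref{main}(ii) needs a different obstruction, which we obtain by combining Nori's connectivity argument \cite{nori} with a study of residues modulo $2$. Monodromy and specialization were used by Ottem and Suzuki \cite{OS} to construct families of Enriques surfaces of even index.

Section \ref{secgen} contains general remarks. We prove Theorem \ref{main}(ii) in Section \ref{secthree}, and the statements on surfaces in Section \ref{secsurf}. These two sections are independent.

\section{Universal $0$-cycles and specialization}\label{secgen}

The integer $u(X)$ makes sense over any algebraically closed field $k$ of characteristic $0$. We assume in this section that $\phi:X\rightarrow C$ induces an isomorphism $\Alb(X)\cong J(C)$.

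\begin{lemm}\label{lespec} (i) $u(X)$ divides $\ind(X)$.

(ii) $u(X)$ is invariant under extensions of algebraically closed fields. In a smooth projective family over an irreducible complex variety, the value of $u$ on any geometric fiber divides its value on the very general fiber.
\end{lemm}
\begin{proof} A multisection of degree $n$ is a correspondence from $C$ to $X$ inducing multiplication by $n$ on $J(C)$. Composing it with the Poincar\'e divisor gives (i). Specialization of cycles \cite[20.3]{fulton} is compatible with the induced endomorphisms. This gives (ii), since a very general fiber is identified with the geometric generic fiber by an isomorphism of base fields.
\end{proof}

\begin{lemm}\label{lepoint} Let $X^0\subset X$ be a dense open set, $K\supset k$ a field and $e\in C(K)$. There is a $0$-cycle $z$ supported on $X^0_K$ such that $\phi_*z=u(X)[e]$ in $\Pic(C_K)/\Pic(C)$.
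\end{lemm}
\begin{proof} Let $\Gamma$ induce $u(X)\,{\rm Id}$ and let $c\in C(k)$. Take $z=\Gamma_*(\{e-c\}-\{0\})$, and move it into $X^0_K$ by the moving lemma.
\end{proof}

When $C=E$ is elliptic, this gives finite extensions $L_j/K$ and points $x_j\in X^0(L_j)$ with
\begin{equation}\label{eqtrace} u(X)\,e=\sum_j n_j\Tr_{L_j/K}\,\phi(x_j)\quad{\rm in}\ E(K)/E(k).\end{equation}

For a field $\kappa\supset\CC$, let $\kappa\pui=\bigcup_m\kappa((s^{1/m}))$ be the field of Puiseux series, and let $\lc:\kappa\pui^*\rightarrow\kappa^*$ be the leading coefficient. The finite extensions of $\kappa\pui$ are the fields $\kappa'\pui$ with $\kappa'/\kappa$ finite. A $\kappa\pui$-point of a proper $\kappa$-variety has a reduction at $s=0$, which is a $\kappa$-point.

\section{A $3$-dimensional example over any curve of genus at least $2$}\label{secthree}

Let $C$ have genus $g\geq2$, let $P=C\times\PP^1$, and let $\pi:P\rightarrow C$ be the projection. Fix a very ample line bundle $\mathcal N$ on $C$ and set
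$$\mathcal L=\mathcal N\boxtimes\mathcal O(1),\qquad V=H^0(P,\mathcal L^2),\qquad H=H^1(C,\ZZ/2).$$
We fix a rational trivialization of $\mathcal L$, so that elements of $V$ can be viewed as rational functions. A general member of $|V|$ is a double cover of $C$, of genus $2g-1+2\deg\mathcal N>2g$. The key statement is the following.

\begin{prop}\label{prokey} Let $N$ be large enough. Let $k$ be an algebraically closed field containing $\CC(V^N)$, let $(a_1,\ldots,a_N)\in V^N(k)$ be the generic point, and let $R\rightarrow P_k$ be the double cover $y^2=a_1\cdots a_N$. For any $1$-cycle $\Gamma$ on $C_k\times R$, the image of $\Gamma$ in $C_k\times C_k$ acts on $H$ by an endomorphism $\Gamma_*$ of rank at most $1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}(ii), assuming Proposition \ref{prokey}] Let $k$ be an algebraic closure of $\CC(V^{N+1})$, with generic point $(a_0,\ldots,a_N)$. Put $f_1=a_1\cdots a_N$ and $f_2=a_0f_1$, and let $R_1,R_2$ be the corresponding double covers of $P_k$. Over $k'=k\pui$, let $X$ be a smooth projective model of the cover of $P\times\PP^1_x$ given by
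\begin{equation}\label{eqX} y_1^2=f_1\,(x^2-s),\qquad y_2^2=f_2\,(1-sx^2),\end{equation}
and let $\phi:X\rightarrow C_{k'}$ be the projection. There is an isomorphism $k'\cong\CC$ fixing a countable field of definition of $C$. So it suffices to prove the required properties over $k'$.

A general fiber of $\phi$ is birational to $(D\times F)/(\ZZ/2)^2$. Here $D$ is the cover of $\PP^1$ given by $\sqrt{f_1},\sqrt{f_2}$, and $F$ is the genus $1$ curve given by $\sqrt{x^2-s},\sqrt{1-sx^2}$. Neither curve has a nonzero invariant $1$-form. The group acts on $H^0(F,\Omega_F)$ by the product of the two basic characters. The corresponding eigenspace of $H^0(D,\Omega_D)$ is the space of $1$-forms on the conic $y^2=a_0$, which is zero. Hence the fiber has $p_g=q=0$, and $\Alb(X)=J(C)$.

The fiber has a genus $1$ fibration, so its $\CH_0$ is $\ZZ$ by \cite{BKL}. It follows that the kernel of $\phi_*:\CH_0(X)\rightarrow\CH_0(C_{k'})$ is killed by the degree of a multisection. It vanishes by Roitman's theorem \cite{roitman}, so $\CH_0(X)$ is representable.

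Suppose that $u(X)=1$. We apply Lemma \ref{lepoint} to $K=k(C)\pui$ and to the generic point $\eta\in C(k(C))\subset C(K)$, taking for $X^0$ an open set where (\ref{eqX}) holds with $y_1y_2\neq0$. Consider a point of $X^0$ over a finite extension $\kappa\pui$ of $K$. If $x$ has valuation $\geq0$, then $1-sx^2$ is a square. Otherwise $x^2-s$ is a square. So the image of this point in $P$ lifts to $R_1$ or $R_2$, and the lift has a reduction in $R_1(\kappa)$ or $R_2(\kappa)$.

By specialization, we get $0$-cycles on $R_{1,k(C)}$ and $R_{2,k(C)}$ whose images add up to $[\eta]$ in $\Pic(C_{k(C)})/\Pic(C_k)={\rm End}(J(C))$. Their closures $\Gamma_1,\Gamma_2$ satisfy $\Gamma_{1*}+\Gamma_{2*}={\rm Id}_H$. Proposition \ref{prokey} gives $2g\leq2$, a contradiction.
\end{proof}

\subsection{Two lemmas on the linear system $|V|$}

We write $f=a_1\cdots a_N$. On the locus $f\neq0$, let $\ZZ_f$ be the rank $1$ local system with monodromy $\pm1$ defined by $\sqrt f$, and let $\QQ_f=\ZZ_f\otimes\QQ$. The cohomology of $\QQ_f$ is the anti-invariant cohomology of the double cover, so it has a mixed Hodge structure. The first lemma is a variant of Nori's theorem, and we follow his method \cite{nori}.

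\begin{lemm}\label{lenori} There is an integer $N_0$ with the following property. Let $Y$ be either $P$ or a smooth member of $|V|$, and let $m=\dim Y$. Let $N\geq N_0$, let $T$ be an affine variety smooth over $V^N$, and let $U\subset Y\times T$ be the complement of the divisor $\mathcal A=\{a_1\cdots a_N=0\}$. Then $H^j(U,\QQ_f)=0$ for $j<2m$.
\end{lemm}
\begin{proof} As $V$ has no base points, $\mathcal A$ has normal crossings relative to $Y$. Let $M$ be the kernel of $V\otimes\mathcal O_Y\rightarrow\mathcal L^2_{|Y}$. On $Y\times V$, the vertical vector fields tangent to the universal divisor form the direct sum of $M$ and the trivial bundle generated by the Euler field. Hence the restriction of $\Omega^1_{Y\times T}(\log\mathcal A)$ to a fiber $Y\times\{t\}$ is an iterated extension of $\Omega_Y$ and of copies of $M^*$ and $\mathcal O_Y$.

For $p\leq3$, its $p$-th exterior power is thus an iterated extension of direct summands of the bundles $\Omega^i_Y\otimes(M^*)^{\otimes l}$, $i+l\leq3$. This list does not depend on $N$. By Serre duality and vanishing, the twists of these bundles by $\mathcal L^{-N}$ have no cohomology in degree $<m$ for $N\geq N_0$. The bound $N_0$ is uniform, since $Y$ varies in a bounded family. As $T$ is affine, we get
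\begin{equation}\label{eqvan} H^q(Y\times T,\Omega^p_{Y\times T}(\log\mathcal A)\otimes\mathcal L^{-N})=0\quad{\rm for}\ q<m,\ p\leq3.\end{equation}

The complex $\Omega^\bullet_{Y\times T}(\log\mathcal A)\otimes\mathcal L^{-N}$ computes $H^*(U,\QQ_f)\otimes\CC$, and the Hodge filtration is defined by the analogous complex on a normal crossing compactification (see \cite{EV}). By restriction to $Y\times T$, the space $F^pH^j$ lies in the image of the hypercohomology of the subcomplex of terms of degree $\geq p$. So (\ref{eqvan}) gives $F^{j-m+1}H^j=0$ for $j<2m$. On the other hand, $H^j$ has weights $\geq j$. If it were nonzero, Hodge symmetry would give $F^{\lceil j/2\rceil}H^j\neq0$. Since $\lceil j/2\rceil\geq j-m+1$, we conclude that $H^j=0$.
\end{proof}

We call $B\subset P$ an {\it auxiliary curve} if it is either empty, or a smooth connected curve defined over $\CC$ whose class in $H^2(P,\ZZ/2)$ is nonzero. Every class in $\Pic(P)/2=H^2(P,\ZZ/2)$ is represented by an auxiliary curve. The Gysin sequence gives $H^1(P\setminus B,\ZZ/2)=H$.

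\begin{lemm}\label{lelef} Let $k_1\supset\CC$ be algebraically closed, let $A$ be the generic member of $|V|$ over an algebraic closure of $k_1(V)$, and let $\mathcal G$ be the absolute Galois group of $k_1(V)$. Then $\pi^*$ embeds $H$ in $H^1(A,\ZZ/2)$, and:

(i) Any correspondence from $C$ to $A$ maps $H$ into this subgroup $H$.

(ii) Let $B$ be an auxiliary curve and $\alpha\in H^1(A\setminus B,\ZZ/2)$. If $\sigma\alpha-\alpha\in H$ for all $\sigma\in\mathcal G$, then $\alpha\in H$.
\end{lemm}
\begin{proof} We may argue with the monodromy of the complex family. By Lefschetz theory \cite[Chapters 2 and 3]{book}, the map $H_1(A,\ZZ)\rightarrow H_1(C,\ZZ)$ is onto. Its kernel is generated by the vanishing cycles, which are conjugate up to sign. In particular $\pi^*$ is injective on $H$ and on $J(C)$.

The image of $H^1(C,\QQ)$ under a correspondence is fixed by a finite index subgroup of the monodromy group. By the Picard--Lefschetz formula, it annihilates the vanishing cycles. So the induced map $J(C)\rightarrow J(A)$ factors through $\pi^*$, which proves (i).

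Modulo $2$, the vanishing cycles span a space of dimension $2g(A)-2g>\dim H$. As they are conjugate, none of them has its Poincar\'e dual in $H$. In particular none is separating, so all members of a general pencil are reduced and irreducible. For such a pencil, the base points are not on $B$, and the nodal members meet $B$ transversally at smooth points.

Let $\sigma$ be the local monodromy at a nodal member. Then $\sigma\alpha-\alpha$ is a multiple of the dual of the vanishing cycle and lies in $H$, so it is zero. At a smooth member tangent to $B$, the local monodromy $\sigma$ is the identity outside small discs. Then $\sigma\alpha-\alpha$ is an element of $H$ vanishing outside these discs, so it is again zero. Hence $\alpha$ is invariant under the monodromy of the pencil.

Let $\widetilde P\rightarrow\PP^1$ be the total space of the pencil. By the Leray spectral sequence, $\alpha$ extends to the complement in $\widetilde P\setminus B$ of finitely many fibers. After subtracting a class from the base, we may assume that this extension vanishes on an exceptional section. That section meets every fiber transversally and the fibers are irreducible, so the residues along the fibers vanish. Thus $\alpha$ comes from $H^1(\widetilde P\setminus B,\ZZ/2)=H$.
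\end{proof}

\subsection{Proof of Proposition \ref{prokey}}

For a function field $K$ over $\CC$ and $f\in K^*$, let $H^i(K,\ZZ_f)$ be the direct limit of the Betti cohomology groups of the smooth models of $K$ on which $f$ is invertible. For an algebraic extension of a function field, we take the direct limit again. The reduction $\bar\xi$ modulo $2$ of a class $\xi$ lies in the Galois cohomology group $H^i(K,\ZZ/2)$, and $\bar\xi=0$ if and only if $\xi$ is divisible by $2$. We say that $\xi$ has weight $\leq l$ if this holds with rational coefficients on some model.

A function $h\in K^*$ has a class $(h)\in H^1(K,\ZZ)$, of weight $\leq2$. We use the same notation modulo $2$. The torsion subgroup of $H^1(K,\ZZ_f)$ is the cokernel of $H^0(K,\QQ_f)\rightarrow H^0(K,\QQ_f/\ZZ_f)$. It is therefore generated by a class $\tau$ with
\begin{equation}\label{eqtau} 2\tau=0,\qquad\bar\tau=(f).\end{equation}
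There is a residue map $\partial$ along any divisor where $f$ has even order. With $\ZZ/2$-coefficients we use two reciprocity laws \cite{rost}. The iterated residues of a class at a point of codimension $2$ add up to zero, and so do the corestrictions of the residues of a class on the projective line over a field.

We take $N\geq\max(N_0+2,4)$. By specialization, we may assume that $k$ is an algebraic closure of $\CC(V^N)$. Let $A_i=\{a_i=0\}\subset P_k$ and $\Lambda=H^1(C,\ZZ)$. Write $\Gamma=\sum n_jZ_j$, where the $Z_j$ are smooth projective connected curves mapping to $C_k\times R$. Let $\psi_j:Z_j\rightarrow C_k$ and $\varphi_j:Z_j\rightarrow P_k$ be the induced maps, so that
$$\Gamma_*w=\sum n_j(\pi\varphi_j)_*\psi_j^*w.$$
A component with $\varphi_j$ constant acts by zero on $H$. So does a component with $\varphi_j(Z_j)=A_i$, by Lemma \ref{lelef}(i), because $A_i$ has degree $2$ over $C$. We discard these components.

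\medskip
\noindent{\it Step 1. Lifts.} The map $Z_j\rightarrow R$ trivializes $\varphi_j^*\ZZ_f$. For $w\in\Lambda$ and an irreducible curve $Z\subset P_k$ different from the $A_i$, we can thus define
$$r_Z(w)=\sum_{\varphi_j(Z_j)=Z}n_j\,\varphi_{j*}\psi_j^*w\in H^1(k(Z),\ZZ_f).$$
A {\it lift} of $w$ is a class $\xi\in H^2(k(P),\ZZ_f)$ of weight $\leq3$, such that $\partial_Z\xi-r_Z(w)$ is torsion for all these $Z$. Let $\Lambda_1\subset\Lambda$ be the subgroup of elements having a lift. We claim that it has finite index.

Spread out the $Z_j$ over an affine variety $T$ \'etale over $V^N$. Let $U\subset P\times T$ be as in Lemma \ref{lenori}, and let $\mathcal Z\subset U$ be the union of the images of these families of curves. The Gysin maps give a class $\sum n_j\varphi_{j*}\psi_j^*w$ of weight $\leq3$ in $H^3_{\mathcal Z}(U,\QQ_f)$. By Lemma \ref{lenori}, the boundary map
$$H^2(U\setminus\mathcal Z,\QQ_f)\rightarrow H^3_{\mathcal Z}(U,\QQ_f)$$
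is an isomorphism of mixed Hodge structures. So a nonzero multiple of $w$ has a lift, as claimed.

\medskip
\noindent{\it Step 2. Residues modulo $2$.} By (\ref{eqtau}), a lift satisfies $\partial_Z\bar\xi=\bar r_Z(w)+m_Z\cdot(f)$, with $m_Z\in\ZZ/2$ almost all zero. Adding $\tau\cup(h)$ to $\xi$, for $h\in k(P)^*$, gives another lift and adds ${\rm ord}_Z(h)$ to $m_Z$. Since $\Pic(P_k)/2=\Pic(P)/2$, we can arrange that $\sum m_ZZ$ is an auxiliary curve $B$. We then say that $\xi$ is {\it normalized}, and we put
$$\xi_i=\partial_{A_i}\bar\xi\in k(A_i)^*/2.$$
The divisor $B+\sum A_i$ has simple normal crossings. The classes $\bar r_Z(w)$ are corestrictions of unramified classes, so they have no residues. Reciprocity at the points of $P_k$ now gives three facts:

\smallskip
(a) $\xi_i$ is unramified outside $B$ and the $A_j$, $j\neq i$.

(b) $\xi_i$ is ramified at every point of $A_i\cap B$.

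(c) At $x\in A_i\cap A_j$, the classes $\xi_i$ and $\xi_j$ have the same residue $\epsilon(x)\in\ZZ/2$.

\medskip
\noindent{\it Step 3. Specializing $A_1$ to $A_2$.} Let $k_1\subset k$ be the algebraic closure of the field generated over $\CC$ by the coordinates of $a_2,\ldots,a_N$. Let $v$ be an extension to $k$ of the order of vanishing along $\{a_1=a_2\}\subset V^N$. It is trivial on $k_1$, and we denote its residue field by $\kappa$. Both $A_1$ and $A_2$ have good reduction $A_{2,\kappa}$ at $v$, whence specialization maps $\spe:k(A_i)^*/2\rightarrow\kappa(A_2)^*/2$ for $i=1,2$. Put $f'=a_3\cdots a_N$. We claim that a normalized lift $\xi$ of $w$ satisfies
\begin{equation}\label{eqcollide} \spe(\xi_1)+\spe(\xi_2)=\theta+c\cdot(f'),\qquad\theta\in H,\ c\in\ZZ/2,\end{equation}
with $\theta=0$ if $w\in2\Lambda$.

Choose a finite extension $k_0\subset k$ of $\CC(V^N)$ over which the $Z_j$, the class $\xi$ and the formulas for its residues are defined. Let $t$ be a uniformizer of $v$ on $k_0$, and let $\kappa_0$ be the residue field. The special fiber $P_{\kappa_0}$ defines a valuation of $k_0(P)$, still denoted by $v$, at which $f$ is a unit with reduction $a_2^2f'$. So we can form
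$$\rho=\partial_{A_2}\partial_v\big((t)\cup\xi\big)\in H^1(\kappa_0(A_2),\ZZ_{f'}).$$
This class has weight $\leq 2+3-2-2=1$.

We first show that $\rho$ is torsion. Let $T'$ be a sufficiently small affine model of $\kappa_0$, smooth over the space $V^{N-1}$ of the $(a_2,\ldots,a_N)$. Let $U'\rightarrow T'$ be the family of the curves $A_2\setminus\{f'=0\}$. A rational class of degree $1$ and weight $\leq1$ has no residues, so $\rho_\QQ$ extends to $H^1(U',\QQ_{f'})$. By Lemma \ref{lenori} for curves, it vanishes over the subvarieties of $T'$ where $a_2$ is constant, hence on the fibers of $U'\rightarrow T'$. These fibers have $H^0(\QQ_{f'})=0$, so the Leray spectral sequence gives $\rho_\QQ=0$. By (\ref{eqtau}), we get $\bar\rho=c\cdot(f')$.

We now apply reciprocity to $(t)\cup\bar\xi$ at the generic point of $A_{2,\kappa_0}$. This point has codimension $2$ in the constant model of $P$ over the valuation ring. The special fiber contributes $\bar\rho$. The curves $A_1$ and $A_2$ contribute $\spe(\xi_1)$ and $\spe(\xi_2)$, after extension of scalars to $\kappa$. The closures of $B,A_3,\ldots,A_N$ do not contain the point. The remaining contribution is
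$$\theta=\sum_j n_j\sum_{v'}v'(t)\,{\rm cores}_{\kappa(v')/\kappa_0(A_2)}(\psi_{j,v'}^*\bar w).$$
Here $v'$ runs over the normalized valuations of $k_0(Z_j)$ centered at the point, and $\psi_{j,v'}\in C(\kappa(v'))$ is the reduction of $\psi_j$. Thus $\theta$ is the image of $\bar w$ under a correspondence from $C$ to $A_2$. It lies in $H$ by Lemma \ref{lelef}(i), and it is zero if $\bar w=0$. This proves (\ref{eqcollide}).

Let $\mathcal G$ be the Galois group of $k$ over $k_1(a_1)=k_1(V)$. For $\sigma\in\mathcal G$, the class $\sigma\xi$ is a normalized lift of $w$ for the cycle $\sigma\Gamma$, with the same $B$. So (\ref{eqcollide}) holds for $\sigma\xi$, with $\theta$ and $c$ depending on $\sigma$. The whole argument also applies to any other pair of indices.

\medskip
\noindent{\it Step 4. The residues at the nodes.} For $j\geq3$, specialization maps $A_1\cap A_j$ bijectively onto $A_2\cap A_j$. No other ramification point of $\xi_1$ or $\xi_2$ specializes into $A_2\cap A_j$. For the points of $A_1\cap A_2$, this is because they specialize to the zeros on $A_2$ of the reduction of $(a_1-a_2)/t$, which is generic over $k_1$ up to a scalar.

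Let $x\in A_1\cap A_3$ and $x'\in A_1\cap A_4$. Taking residues in (\ref{eqcollide}) for $\sigma\xi$ and eliminating $c$, we find
$$\epsilon(\sigma^{-1}x)+\epsilon(\sigma^{-1}x')=\epsilon(\spe\,x)+\epsilon(\spe\,x').$$
The group $\mathcal G$ is transitive on the pairs $(x,x')$. Indeed $V$ separates points, so the variety of triples $(x,x',a)\in A_3\times A_4\times V$ with $x\neq x'$ and $a(x)=a(x')=0$ is irreducible. It follows that $\epsilon$ is constant on $A_1\cap A_3$. By symmetry it has a constant value $\epsilon_{ij}$ on each $A_i\cap A_j$, and
\begin{equation}\label{eqeps}\epsilon_{il}+\epsilon_{im}=\epsilon_{jl}+\epsilon_{jm}\quad\mbox{for distinct }i,j,l,m.\end{equation}
Adding $\tau\cup(a_j)$ keeps $\xi$ normalized, and changes exactly the $\epsilon_{jl}$ with $l\neq j$. So we can arrange that $\epsilon_{1j}=0$ for all $j$. By (\ref{eqeps}), the $\epsilon_{jl}$ with $j,l\geq2$ are then all equal.

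Let $\Lambda_0\subset\Lambda_1$ be the set of elements having a normalized lift with all $\epsilon_{ij}=0$. A sum or difference of normalized lifts can be normalized by adding $\tau\cup(h)$ with $h\in\CC(P)^*$. Such an $h$ is invertible at the points of $A_i\cap A_j$, so this does not change the $\epsilon_{ij}$. Hence $\Lambda_0$ is a subgroup of $\Lambda_1$ of index at most $2$.

\medskip
\noindent{\it Step 5. Conclusion.} Let $w\in\Lambda_0$, and let $\xi$ be a normalized lift with all $\epsilon_{ij}=0$. By (a), we have $\xi_i\in H^1(A_i\setminus B,\ZZ/2)$. Since $(f')$ is ramified along $A_2\cap A_3$, the relation (\ref{eqcollide}) holds with $c=0$ for every $\sigma\xi$. The class $\xi_2$ is fixed by $\mathcal G$, because $A_2\setminus B$ is defined over $k_1$. Moreover $\spe$ is injective on $H^1(A_1\setminus B,\ZZ/2)$, because the pair $(A_1,A_1\cap B)$ has good reduction. Therefore $\sigma\xi_1-\xi_1\in H$ for all $\sigma\in\mathcal G$.

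Lemma \ref{lelef}(ii) gives $\xi_1\in H$, and likewise $\xi_i\in H$ for all $i$. By (b), $B$ is empty. Reciprocity on the generic fiber of $\pi$ now reads
$$\Gamma_*\bar w=\sum_i{\rm cores}_{k(A_i)/k(C)}\,\xi_i=0,$$
since each $A_i$ has degree $2$ over $C$. Thus $\Gamma_*$ kills the image of $\Lambda_0$ in $H$.

Suppose in addition that $w=2w'$ with $w'\in\Lambda$. Then (\ref{eqcollide}) shows that the $\xi_i$ are all equal to the same element of $H$, say the reduction of $\alpha\in\Lambda$. The reduction of $\xi+\tau\cup\pi^*\alpha$ has no residues on $P_k$. It vanishes because ${\rm Br}(P_k)=0$. So $\xi+\tau\cup\pi^*\alpha=2\xi'$, and $\xi'$ is a lift of $w'$.

This proves that $\Lambda_0\cap2\Lambda=2\Lambda_1$. The image of $\Lambda_0$ in $H$ is therefore $\Lambda_0/2\Lambda_1$. It has dimension at least $2g-1$, since $\Lambda_1$ has rank $2g$ and $[\Lambda_1:\Lambda_0]\leq2$. Hence $\Gamma_*$ has rank at most $1$.\qed

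\section{Surfaces with representable $\CH_0$}\label{secsurf}

Let $S$ be a minimal non-ruled surface with $p_g=0$ and $q\neq0$. By \cite[Theorem VI.13]{beauville}, we have $S=(C_1\times C_2)/G$, where the finite group $G$ acts faithfully on both curves and freely on the product. Moreover $E=C_1/G$ is elliptic, $C_2/G=\PP^1$, and one of $C_1,C_2$ is elliptic. The Albanese fibration is $\phi:S\rightarrow E$.

We will use the following invariant of points on a Tate curve. Let $k=\CC\pui$ and $L_m=\CC((z^{1/m}))\pui$. The $L_m$ are the finite extensions of $L_1$. For $x\in L_m^*$, let $\nu(x)\in\ZZ$ be the order of $\lc(x)$ in the variable $z^{1/m}$. If $E$ is a Tate curve over $k$ with parameter $q$, then $E(L_m)=L_m^*/q^\ZZ$ and traces are given by norms. Since $\nu$ vanishes on $k^*$, it induces homomorphisms
\begin{equation}\label{eqnu}\nu:E(L_m)/E(k)\rightarrow\ZZ,\qquad\nu(\Tr_{L_m/L_1}x)=\nu(x).\end{equation}
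The point $z\in E(L_1)$ has $\nu(z)=1$.

\subsection{The case where $C_1$ is elliptic}

Here $C_1\rightarrow E$ is an isogeny with kernel $G\cong\ZZ/m\times\ZZ/n$, where $n\mid m$. Let $t_1,\ldots,t_r\in\mathbb A^1$ be the branch points of $C_2\rightarrow\PP^1$. Their local monodromies $g_1,\ldots,g_r$ generate $G$ and have sum $0$. For a field $L$ containing the base field, we identify $H^1(L,G)$ with $L^*\otimes G$. We denote by $\delta(e)$ the class of the fiber of $C_1$ over $e\in E(L)$. A point of $S(L)$ over $(e,t)\in E\times\PP^1$ is an isomorphism between the fibers of $C_1$ and $C_2$, when $t$ is not a branch point. For $t\neq t_i,\infty$ it thus gives
\begin{equation}\label{eqkummer}\delta(e)=\sum_i(t-t_i)\otimes g_i.\end{equation}

We call $S$ {\it exceptional} if the $2$-primary part of $G$ is $(\ZZ/2^b)^2$ with $b\geq1$, and the number of $i$ with $g_i\notin2G$ is odd. We set $n'=n/2$ if $S$ is exceptional, and $n'=n$ otherwise.

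\begin{prop}\label{proI} Assume that $j(E),t_1,\ldots,t_r$ are algebraically independent over $\QQ$. Then $u(S)=\ind(S)=n'$.
\end{prop}

For $r=3$, we can move the $t_i$ by an automorphism of $\PP^1$, so the only condition is that $j(E)$ be transcendental. For the N\'eron--Severi groups of these surfaces, see \cite{serrano}. We first prove an elementary lemma. The socle of a nonzero element of a $p$-group means the subgroup of order $p$ of the cyclic group it generates.

\begin{lemm}\label{legroup} Let $Q=\ZZ/p^a\times\ZZ/p^b$ with $a\geq b\geq1$, and let $\alpha,\beta,\gamma\in Q$ have sum $0$. Put $b'=b-1$ if $p=2$, $a=b$ and $\alpha,\beta,\gamma$ are nonzero with three distinct socles. Put $b'=b$ otherwise. There exists $h\in Q\setminus pQ$ such that
$$lh\in\langle\alpha\rangle\cup\langle\beta\rangle\cup\langle\gamma\rangle\ \Longrightarrow\ p^{b'}\mid l.$$
\end{lemm}
\begin{proof} Every nonzero element of $Q$ is a multiple of some $h\notin pQ$, and such an $h$ has order at least $p^b$. If one of the $p+1$ subgroups of order $p$ is not a socle of $\alpha$, $\beta$ or $\gamma$, we choose $h$ with that socle. The condition then forces $lh=0$.

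Otherwise $p=2$ and the three socles are distinct. The sum of two elements of different orders has the socle of the one of larger order. So $\alpha,\beta,\gamma$ have the same order $2^c$, and any two of them form a basis of $Q[2^c]\cong(\ZZ/2^c)^2$. If $a>b$, we name them so that $\alpha$ has socle $2^{a-1}Q$. Choose $h\notin2Q$ with $\alpha+2\beta\in\langle h\rangle$. Then $\langle h\rangle\cap Q[2^c]=\langle\alpha+2\beta\rangle$. This group meets $\langle\alpha\rangle$ in its socle, and meets $\langle\beta\rangle$ and $\langle\gamma\rangle$ trivially. So the condition forces $2lh=0$, which suffices if $a=b$. If $a>b$, an element outside $2Q$ with socle $2^{a-1}Q$ has order at least $2^{b+1}$, and we conclude again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proI}] Let $m_i$ be the order of $g_i$. The curves $C_1/\langle g_i\rangle\subset S$ have degrees $mn/m_i$ over $E$, so $\ind(S)$ divides $n$. Numerically, the fiber $C_2$ equals $\ind(S)\lambda$ for an integral class $\lambda$. Since $\lambda^2=0$, the number $K_S\cdot\lambda$ is even. Hence $2\,\ind(S)$ divides
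$$2g(C_2)-2=n\Big(m(r-2)-\sum_i m/m_i\Big).$$
If $S$ is exceptional, the last factor is odd. So $\ind(S)$ divides $n'$ in all cases. By Lemma \ref{lespec}(i), it remains to prove that $n'$ divides $u(S)$.

Fix a prime $p\mid n$ and let $Q=\ZZ/p^a\times\ZZ/p^b$ be the $p$-primary quotient of $G$. From now on we project (\ref{eqkummer}) to $Q$. Let $\sigma_i=g_1+\cdots+g_i$, so that $\sigma_0=\sigma_r=0$.

If $p=2$, $a=b$ and $S$ is not exceptional, we first reorder the $g_i$. The numbers of $g_i$ in the three nonzero classes of $Q/2Q$ have the same parity, so they are all even. We list the $g_i\notin2Q$ in consecutive pairs of congruent elements, and insert all the others between the two members of the first pair. Then for each $i$, two of $\sigma_{i-1},g_i,\sigma_i$ have the same nonzero class modulo $2Q$, hence the same socle. In all cases, the number $p^{b'}$ attached by Lemma \ref{legroup} to $(\sigma_{i-1},g_i,-\sigma_i)$ is now a multiple of the $p$-part of $n'$.

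\smallskip
{\it Degeneration of $C_2$.} By algebraic independence and Lemma \ref{lespec}(ii), we can compute $u(S)$ over $k=\CC\pui$, keeping $C_1\rightarrow E$ constant and replacing $t_i$ by $t_is^{-i}$. We apply (\ref{eqtrace}) to $K=\CC(E)\pui$ and to the generic point $\eta\in E(\CC(E))$, and we reduce at $s=0$. This expresses $u(S)\eta$, modulo $E(\CC)$, as an integral combination of points $\Tr_{\kappa/\CC(E)}\,\bar e$. Here $\kappa/\CC(E)$ is finite and, by (\ref{eqkummer}), the point $\bar e\in E(\kappa)$ satisfies
$$\delta(\bar e)=\sum_l\lc(t-t_ls^{-l})\otimes g_l$$
for some $t\in\kappa\pui^*$. Let $x=\lc(t)$ and let $-\rho$ be the valuation of $t$. The $l$-th leading coefficient is $x$ for $l<\rho$, and is constant for $l>\rho$. For $l=\rho$ it is $x-t_l$, unless $x=t_l$. Hence, for some $i$ and some $y\in\kappa^*$,
\begin{equation}\label{eqthree}\delta(\bar e)=x\otimes\sigma_{i-1}+y\otimes g_i,\quad\mbox{where one of $x,\ y,\ x-y$ lies in $\CC^*$.}\end{equation}
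As ${\rm End}(E)=\ZZ$, we have $\Tr_{\kappa/\CC(E)}\,\bar e=\mu\eta$ modulo $E(\CC)$, for an integer $\mu$. It suffices to show that $p^{b'}$ divides $\mu$.

\smallskip
{\it Degeneration of $E$.} This second degeneration depends on the point $\bar e$. Let $h$ be given by Lemma \ref{legroup} for $(\sigma_{i-1},g_i,-\sigma_i)$. The $Q$-cover of $E$ is a quotient of multiplication by $p^a$, through a surjection $E[p^a]\rightarrow Q$. The group $\langle h\rangle$ is the image of a cyclic subgroup of order $p^a$. Now $j(E)$ is transcendental and the modular curve $Y_0(p^a)$ is irreducible. So there is a field isomorphism $\CC\cong k$ which turns $E$ into a Tate curve and this subgroup into the group of $p^a$-th roots of unity. After replacing $h$ by another generator of $\langle h\rangle$, we then have $\delta(e)=e\otimes h$ for $e\in L_{m'}^*/q^\ZZ$ and all $m'$.

The point $z\in E(L_1)$ extends this isomorphism to an embedding $\CC(E)\subset L_1$. The algebra $\kappa\otimes_{\CC(E)}L_1$ is a product of fields $L_{m'}$. By (\ref{eqnu}), $\mu$ is the sum of the integers $\nu(\bar e)$ computed in these fields. In each of them, (\ref{eqthree}) gives
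$$\nu(\bar e)h=\nu(x)\sigma_{i-1}+\nu(y)g_i.$$
The $s$-adic valuation and $\nu$ together form a valuation of rank $2$, and one of $x,y,x-y$ lies in $k^*$. It follows that $\nu(x)=0$, or $\nu(y)=0$, or $\nu(x)=\nu(y)$. So $\nu(\bar e)h$ lies in $\langle g_i\rangle\cup\langle\sigma_{i-1}\rangle\cup\langle\sigma_i\rangle$, and $p^{b'}$ divides $\nu(\bar e)$.
\end{proof}

\subsection{The case where $C_1$ is not elliptic}

Now $F=C_2$ is elliptic. Let $G_0\subset G$ be the subgroup acting on $F$ by translations, and let $n$ be its exponent. The quotient $G/G_0$ is cyclic, of order $d\geq2$. An element of $G$ whose image generates $G/G_0$ has a fixed point on $F$, and so has order $d$. Let $e_1,\ldots,e_r\in E$ be the branch points of $C_1\rightarrow E$. Their local monodromies act freely on $F$, so they lie in $G_0$. We deform $(E,e_1,\ldots,e_r)$ together with its $G$-cover over a connected Hurwitz space, keeping $F$ fixed.

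\begin{prop}\label{proII} The very general member $S'$ of this family satisfies $u(S')=\ind(S')=n$.
\end{prop}
\begin{proof} Let $o\in F$ be fixed by a lift of a generator of $G/G_0$. The class of $\mathcal O_F(n\,o)$ is $G$-invariant. It defines a Galois invariant divisor class of degree $n$ on the geometric generic fiber of $\phi$. By Tsen's theorem, this class contains a divisor defined over $\CC(E)$. So $\ind(S')$ divides $n$, and it remains to show that $n$ divides $u(S')$.

The monodromy induces a surjection $H_1(E,\ZZ)\rightarrow G/G_0$ onto a cyclic group, so its kernel contains a primitive class. Cut $E$ along a simple closed curve in this class avoiding the $e_i$. We get a cylinder with $r$ punctures, whose monodromy group lies in the abelian group $G_0$. The homology of this punctured cylinder is generated by simple closed curves $\gamma_0,\ldots,\gamma_r$, which are nonseparating in $E$, with one puncture between $\gamma_{i-1}$ and $\gamma_i$. Let $\alpha_i\in G_0$ be their monodromies. The quotient of $G$ by the normal subgroup generated by the $\alpha_i$ is generated by the monodromy of a transverse loop, which has order $d$. So the conjugates of the $\alpha_i$ generate $G_0$, and $n$ is the lcm of the orders of the $\alpha_i$.

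Fix $i$, and let $l$ be the order of $\alpha=\alpha_i$. Pinching $\gamma_i$ degenerates $E$ to an irreducible nodal curve, with the $e_j$ remaining distinct smooth points. After a finite base change, the $G$-cover extends to an admissible cover \cite{BR}. This cover is \'etale outside the marked points and the node. Near the node, it is induced from the $\langle\alpha\rangle$-cover extracting an $l$-th root of the coordinate. We thus get a member $S_k$ of our family over $k$, whose base $E$ is a Tate curve. By Lemma \ref{lespec}(ii), it suffices to show that $l$ divides $u(S_k)$. By (\ref{eqtrace}) for $z\in E(L_1)$, and (\ref{eqnu}), it suffices to show that $l\mid\nu(x)$ whenever $x\in E(L_m)$ lifts to $S_k(L_m)$.

We may assume that $\nu(x)\neq0$. Then either $x$ reduces to the node, or its reduction is a formal arc through one branch of the node. In both cases, the absolute Galois group of $L_m$ acts on the fiber of $C_1$ over $x$ through a homomorphism $\chi$ onto a conjugate of $\langle\alpha^{\nu(x)}\rangle$. A lift of $x$ to $S_k(L_m)$ gives $y\in F(\overline{L_m})$ with $\sigma y=\chi(\sigma)y$ for all $\sigma$. Reduction at $s=0$ and then at $z=0$ is a map $F(\overline{L_m})\rightarrow F(\CC)$ which is Galois invariant and $G$-equivariant. So the translation $\alpha^{\nu(x)}$ has a fixed point on $F$. It is therefore trivial, that is, $l\mid\nu(x)$.
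\end{proof}

Theorem \ref{theosurf} follows from Proposition \ref{proI}, where we let $E$ and the $t_i$ vary, and from Proposition \ref{proII}.

\subsection{Examples with torsion-free cohomology}

Let $E$ be an elliptic curve, let $n\geq3$, and let $g_1,g_2$ be a basis of $G=E[n]$. We take for $C_1\rightarrow E$ the multiplication by $n$. We take for $C_2$ the Fermat curve $F_n$ of degree $n$, viewed as the $G$-cover of $\PP^1$ with monodromies $g_1,g_2,-g_1-g_2$ at $0,1,\infty$. Set
$$S_n=(E\times F_n)/G.$$
This surface has $p_g=0$ and $\Alb(S_n)=E$, so $\CH_0(S_n)$ is representable. It is bielliptic for $n=3$.

\begin{lemm}\label{letf} The cohomology $H^*(S_n,\ZZ)$ is torsion-free.
\end{lemm}
\begin{proof} Let $\Delta$ be the triangle group of type $(n,n,n)$. The map $\Delta\rightarrow G$ is its abelianization, and $\pi_1(S_n)=\pi_1(E)\times_G\Delta$. This group surjects onto $\Delta$ and $\pi_1(E)$ is abelian, so its commutator subgroup is $\{1\}\times[\Delta,\Delta]$. That subgroup is the kernel of the projection to $\pi_1(E)$. Hence $H_1(S_n,\ZZ)\cong\ZZ^2$. We conclude by universal coefficients and Poincar\'e duality.
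\end{proof}

\begin{proof}[Proof of Theorem \ref{theoorder}] Take $j(E)$ transcendental. By Proposition \ref{proI}, we have $u(S_n)=n$ for $n$ odd, and $u(S_{2n})=n$ for all $n\geq2$.
\end{proof}

This also proves Theorem \ref{main}(i) when $j(E)$ is transcendental. An elliptic curve over $\overline\QQ$ has good ordinary reduction at places above infinitely many primes, by Deuring in the CM case and by \cite{serre} otherwise. So the next statement completes the proof of Theorem \ref{main}.

\begin{prop} Let $E/\overline\QQ$ have good ordinary reduction at a place above an odd prime $p$. Choose the basis of $E[p]$ so that $g_1-g_2$ generates the kernel of reduction. Then $u(S_p)=p$.
\end{prop}
\begin{proof} The index divides $p$, so we need only show that $u(S_p)\neq1$ over $\overline\QQ$. Let $\mathcal E$ be the smooth model of $E$ at the given place, and let $E_0$ be its special fiber. Let $K$ be the strict henselization of $\overline\QQ(E)$ for the valuation defined by $E_0$. Its residue field $\kappa$ is the separable closure of $\overline{\mathbb F}_p(E_0)$. Let $L/K$ be finite, with valuation ring $\mathcal O_L$ and residue field $\kappa_L$. Consider a point of $S_p(L)$ over $(e,t)$, with $t\neq0,1,\infty$.

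Multiplication by $p$ factors as $\mathcal E\rightarrow\mathcal E/\mu_p\rightarrow\mathcal E$, and the second map is \'etale. So $e$ lifts to an $\mathcal O_L$-point of $\mathcal E/\mu_p$. The fiber of the first map over this point is a $\mu_p$-torsor, given by a unit $f\in\mathcal O_L^*$. After replacing $f$ by a power prime to $p$, we have $\delta(e)=f\otimes(g_1-g_2)$. As in (\ref{eqkummer}), we also have $\delta(e)=t\otimes g_1+(1-t)\otimes g_2$. Hence $t/f$ and $(1-t)f$ are $p$-th powers in $L$. Clearing denominators, we get
$$f^2x^p-fw^p+y^p=0$$
with $x,y,w\in\mathcal O_L$, not all in the maximal ideal. The reduction of $f$ thus has degree at most $2<p$ over $\kappa_L^p$, so it is a $p$-th power. Therefore the reduction $\bar e$ of $e$ lies in $pE_0(\kappa_L)$.

The extension $\kappa_L/\kappa$ is purely inseparable, so the reduction of $\Tr_{L/K}\,e$ is $[L:K]\bar e$. The degree $p^l=[\kappa_L:\kappa]$ divides $[L:K]$, by Ostrowski's theorem. Multiplication by $p^l$ factors through the $l$-th Frobenius, so it maps $E_0(\kappa_L)$ into $E_0(\kappa)$. Hence the reduction of $\Tr_{L/K}\,e$ lies in $pE_0(\kappa)$.

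If $u(S_p)=1$, formula (\ref{eqtrace}) now shows that the generic point of $E_0$ lies in $pE_0(\kappa)+E_0(\overline{\mathbb F}_p)$. The invariant differential of $E_0$ then pulls back to zero in $\Omega^1_\kappa$. This is absurd, since $\kappa$ is separable over $\overline{\mathbb F}_p(E_0)$.
\end{proof}

We finish by showing that special members of these families can behave differently. An example of this kind also appears in \cite{alex}.

\begin{example}\label{exCM}{\rm Let $E$ have complex multiplication by $\lambda=(1+\sqrt{-11})/2$, so that $\lambda\bar\lambda=3$ and $\lambda+\bar\lambda=1$. Let $g_1$ and $g_2$ generate the kernels of $\lambda$ and $\bar\lambda$. The curves $E/\langle g_1\rangle$ and $E/\langle g_2\rangle$ in $S_3$ are isomorphic to $E$, and they map to $\Alb(S_3)=E$ by $\bar\lambda$ and $\lambda$. The sum of the graphs of these two embeddings of $E$ is a universal $0$-cycle, although $\ind(S_3)=3$.}
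\end{example}

\end{document}
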